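\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[english]{babel}
\newtheorem{ethm}{Theorem}[section]
\newtheorem{prop}[ethm]{Proposition}
\newtheorem{elem}[ethm]{Lemma}
\newtheorem{ecor}[ethm]{Corollary}
\newtheorem{erems}[ethm]{Remarks}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Sp{\mathbb{S}}
\def\J{\mathcal{J}}
\def\eps{\varepsilon}
\def\Re{\operatorname{Re}}
\def\dem{\noindent{\it Proof:} }
\def\findemo{\hfill$\square$\medskip}

\title{Non-spherical equality cases in the upper bounds for the Dirac operator on hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\begin{tabular}{p{120mm}}
\small{\bf Abstract:} In every sufficiently large dimension, we construct closed immersed hypersurfaces of the Euclidean and hyperbolic spaces which are not round spheres and whose first Dirac eigenvalue attains the upper bound of B\"ar, respectively of Ginoux. This disproves the spinorial characterizations of round spheres published by Hijazi and Montiel and by Ginoux, Habib and Raulot. The examples consist of exponentially many spheres joined by Delaunay necks. In pseudo-hyperbolic spaces, we give explicit counterexamples in every dimension.
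\end{tabular}\end{center}

\section{Introduction}

Let $M^n$ be a closed, connected and oriented hypersurface, with normalized mean curvature $H$, immersed in the simply connected space form of curvature $\kappa\in\{0,1,-1\}$. By results of R.C.~Reilly \cite{Rei} and of A.~El Soufi and S.~Ilias \cite{EI}, the first positive Laplace eigenvalue of $M$ is at most the mean value of $n(H^2+\kappa)$. For $\kappa\leq0$, only round spheres give equality.

For the Dirac operator $D_M$ of the induced spin structure, C.~B\"ar \cite{Baer} obtained
\begin{equation}\label{baer}
\lambda_1(D_M^2)\leq\frac{n^2}{4{\rm Vol}(M)}\int_M(H^2+\kappa)\,dv_g
\end{equation}
when $\kappa=0,1$, and N.~Ginoux \cite{Gin} obtained
\begin{equation}\label{ginoux}
\lambda_1(D_M^2)\leq\frac{n^2}{4}\sup_M(H^2-1)
\end{equation}
when $\kappa=-1$. N.~Ginoux, G.~Habib and S.~Raulot \cite{GHR} refined both estimates into
\begin{equation}\label{ghr}
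\lambda_1(D_M^2)\leq\lambda_1(L_\psi),
\end{equation}
where $L_\psi$ is a drifting Schr\"odinger operator attached to a twistor spinor $\psi$.

When $H$ is constant, $\frac{n^2}{4}(H^2+\kappa)$ is an eigenvalue of $D_M^2$, and the equality problem asks when it is the first one. For $\kappa=1$ this is related to Yau's conjecture, see \cite{GY,Zhao}. For $\kappa\leq0$, Alexandrov's theorem settles the embedded case, and the immersed case has been regarded as settled too. According to O.~Hijazi and S.~Montiel \cite{HM}, only round spheres give equality in (\ref{baer}) when $\kappa=0$. Their method was adapted in \cite[Thm.~4.1, Cor.~4.2]{GHR} to state the same for (\ref{ginoux}), and a ${\rm Spin}^c$ version appears in \cite{Nak}.

\medskip

In this paper, we show that the characterizations of \cite{HM} and \cite{GHR} are false. For all large $n$, the Euclidean and hyperbolic spaces contain closed hypersurfaces which are not spheres and give equality in the above estimates (Theorem \ref{t:main} and Corollary \ref{c:main}). We also give a short, independent counterexample to \cite[Thm.~4.1]{GHR} for every $n\geq2$ (Proposition \ref{p:cusp}), and we locate the faulty step (Remarks \ref{r:gap}). The inequalities themselves are not affected.

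As in the constructions of N.~Kapouleas \cite{Kap} and of C.~Breiner and N.~Kapouleas \cite{BK}, we place unit spheres at the vertices of a balanced graph and join them by Delaunay necks. Each sphere contributes eigenvalues close to $n/2$, which split as in a multiple well problem \cite{HS}. Their interaction matrix turns out to be the stress matrix of the graph in the sense of R.~Connelly \cite{Con}, with unduloid necks as cables and nodoid necks as struts. We need this matrix to be positive semi-definite. If all edges have the same length, its trace vanishes and this is impossible. The new point is that, in large dimension, cables can be shorter than struts while all necks carry a tiny flux. Our small parameter is therefore the inverse of the dimension. The kernel of the stress matrix is still too large, and we treat it by a second order computation.

\section{Preliminaries and notations}\label{s:prelim}

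We use the conventions of \cite[Sec.~2]{GHR} and refer to \cite{Gbook} for background. Let $\nu$ be the unit normal of $M$ in a spin manifold $\widetilde M$, let $A=-\widetilde\nabla\nu$ and $H=\frac1n{\rm tr}A$. The operator
\begin{equation}\label{D}
D=-\nu\cdot\sum_{j=1}^ne_j\cdot\widetilde\nabla_{e_j}+\frac{nH}{2}
\end{equation}
on $\Sigma\widetilde M_{|M}$ is $D_M$ or $D_M\oplus-D_M$. It anticommutes with $\nu$, and $D(f\varphi)=fD\varphi+\nabla f\cdot\nu\cdot\varphi$. Vectors and bivectors act by skew-Hermitian endomorphisms. On a warped product $ds^2+r(s)^2g_F$, separation of variables reduces $D^2$ to the operators
\begin{equation}\label{warp}
-\frac{d^2}{ds^2}+\frac{\mu^2\pm\mu r'}{r^2},\qquad\mu\in{\rm spec}(D_F).
\end{equation}

In $\R^{n+1}$, spinor fields are functions with values in the spinor module $V$. Let $x$ be the position vector. If $H=1$, we set
\[
B:=D-\frac n2,\qquad y:=x+\nu.
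\]
For $\psi\in V$, (\ref{D}) gives $B(x\cdot\psi)=n\nu\cdot\psi=-B(\nu\cdot\psi)$, so that
\begin{equation}\label{ker}
B\psi=0,\qquad B(y\cdot\psi)=0.
\end{equation}
The Jacobi operator is $\J:={\rm div}\nabla+|A|^2$.

\medskip

Until Section \ref{s:cusp}, the dimension $n$ is large, and $C,c$ are positive constants independent of $n$. \emph{We write $O(X)$ for a quantity bounded by $C^nX$.} Volumes of $n$-dimensional manifolds are divided by ${\rm Vol}(\Sp^{n-1})$, so that $\Sp^n$ has volume $\varpi:=\int_0^\pi\sin^{n-1}\theta\,d\theta$. We need two elliptic estimates with control in $n$.

\begin{itemize}
\item[(E1)] Let ${\rm div}\nabla u=Pu+f$ on a ball of fixed radius in $\R^n$ or $\R^{n+1}$, with $|P|\leq Cn^2$. Then $|u|$ at the center is at most $C^n$ times the sum of $\sup|f|$ and the quadratic mean of $u$. Indeed, for $C'$ large, $(|u|+\sup|f|)\cosh(C'nt)$ is subharmonic in one more variable $t$, and the mean value inequality applies.
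\item[(E2)] If $A$ and its first derivatives are bounded by $n^C$, the interior $C^{2,1/2}$ Schauder estimate for $\J$ holds on balls of radius $n^{-C'}$, with a constant polynomial in $n$. For the flat Laplacian, this follows by writing $\nabla^2u$ as a time integral of heat kernel convolutions, since Gaussian moments of fixed order are polynomial in $n$. One then freezes the coefficients as in \cite[Thm.~6.2]{GT}.
\end{itemize}

On the unit sphere, with points $\xi$ and normal $\nu=-\xi$, we write $B_0$ and $\J_0$ for $B$ and $\J$. The spectrum of $D$ is $\{\pm(\frac n2+k),\,k\geq0\}$, and $\ker B_0=V$. On the orthogonal complement of the linear functions, $\J_0$ has an inverse of norm $O(1)$ in H\"older spaces. This follows from the $L^2$ bound, from (E1) applied to $1$-homogeneous extensions, and from (E2).

Fix $r_0:=1/100$ and $\theta_0:=\arcsin r_0$. For a unit vector $e$, let $\theta=\theta_e$ be the angle to $e$. Let $\chi_e=\chi(\theta_e)$ be a fixed cut-off function, equal to $1$ for $\theta\leq\theta_0/2$ and to $0$ for $\theta\geq3\theta_0/4$. The function
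\[
G^0_e:=\cos\theta\int_\theta^{\theta_0}\frac{dt}{\sin^{n-1}t\,\cos^2t}
\]
satisfies $\J_0G_e^0=-\delta_e$ near $e$. Hence there is a unique smooth function $G^1_e$, orthogonal to the linear functions, such that $G_e:=\chi_eG^0_e+G^1_e$ solves
\[
\J_0G_e=-\delta_e+\frac{n+1}{\varpi}\langle e,\xi\rangle,
\]
and $G_e^1=O(1)$ in $C^5$. Put $Y_e:=\nabla G_e+G_e\,\xi-\varpi^{-1}\langle e,\xi\rangle\xi$, viewed as a Clifford-valued function. From $B_0(\nabla u+u\xi)=-(\J_0u)\xi$ and $B_0(\langle e,\xi\rangle\xi)=e-(n+1)\langle e,\xi\rangle\xi$ we get
\begin{equation}\label{Y}
B_0Y_e=(\delta_e-\varpi^{-1})\,e.
\end{equation}
The component of $Y_e$ orthogonal to $e$ is $G_e\sin\theta+G_e'\cos\theta-\varpi^{-1}\sin\theta\cos\theta$. Its product with $\sin^{n-1}\theta$ tends to $-1$ at $\theta=0$ and has derivative $\varpi^{-1}\sin^{n-1}\theta$. Therefore, for real functions $a$ and $g$,
\begin{equation}\label{g}
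Y_e(\xi)=a(\theta)\,e-g(\theta)\,\xi,\qquad\tfrac12\leq g(\theta)\sin^n\theta\leq1\quad\text{for }0<\theta\leq\tfrac\pi2.
\end{equation}

\section{Constant mean curvature hypersurfaces in large dimension}\label{s:cmc}

\subsection{Delaunay necks}

Consider a hypersurface of revolution in $\R^{n+1}$ whose profile satisfies $z'=\cos\vartheta$ and $r'=\sin\vartheta$, with normal $\nu=\sin\vartheta\,\partial_z-\cos\vartheta\,\partial_r$. If $H=1$, the flux $r^{n-1}\cos\vartheta-r^n$ is constant. For $cn^{-1/4}\leq\eps\leq Cn^{-1/4}$, the \emph{neck of sign $\pm$ and waist $\eps$} is the piece $\{r\leq r_0\}$ of the solution with flux
\[
\tau_\pm:=\eps^{n-1}(\pm1-\eps)
\]
which is symmetric about its waist $\{z=0,\,r=\eps\}$. It is a piece of unduloid for the sign $+$ and of nodoid for the sign $-$. With $\rho:=r/\eps$ and $t:=\tau_\pm r^{1-n}$, we have
\begin{gather}
\cos\vartheta=r+t=\eps\rho+(\pm1-\eps)\rho^{1-n},\qquad r\vartheta'=(n-1)t-r,\label{ode}\\
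r^2|A|^2=nr^2+n(n-1)t^2,\qquad\langle y,\partial_r\rangle=-t.\nonumber
\end{gather}
Since $0\leq\rho-\rho^{1-n}\leq2\rho(1-\rho^{1-n})$, it follows that
\begin{equation}\label{sin}
(1-2r)(1-\rho^{1-n})\leq\sin^2\vartheta\leq3(1-\rho^{1-n}).
\end{equation}
On the half where $\sin\vartheta>0$, let $\ell_\pm(\eps):=2\big(z|_{r=r_0}+\sqrt{1-r_0^2}\big)$. The two boundary components of the neck then lie on the unit spheres centered on the axis at $z=\ell_\pm/2$ and $z=-\ell_\pm/2$.

\begin{elem}\label{l:length}
The function $\frac12\ell_\pm(\eps)-\sqrt{1-\eps^2}$ is bounded by $C\eps/n$, and its derivative by $C/n$.
\end{elem}

\dem With $F(u):=u/\sqrt{1-u^2}$, this function equals
\[
\eps\int_1^{r_0/\eps}\big(F(\cos\vartheta)-F(\eps\rho)\big)\,d\rho.
\]
By (\ref{ode}) and (\ref{sin}), the integrand and its $\eps$-derivative are bounded by $C\rho^{2-n}(1-\rho^{1-n})^{-1/2}$, whose integral is at most $C/n$. The term coming from the upper limit is exponentially small. \findemo

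Let $W:=\rho^{3-n}$. By (\ref{ode}), each half of $\{r\geq3\eps/2\}$ is a radial graph over the corresponding unit sphere. If $e$ points from the center of that sphere to the waist, the graph function $u_e$ and its first five derivatives are bounded by $n^CW$. For the radial graph of a small function $u$ over the unit sphere centered at $p$, we have $y=p+\nabla u+u\xi$ up to quadratic terms. The relations $\langle y,\partial_r\rangle=-t$ and $u_e(\theta_0)=0$ thus give
\begin{equation}\label{ue}
u_e=\tau_\pm G^0_e+O(\tau_\pm^2)\quad\text{in }C^3(\{\theta_0/2\leq\theta\leq\theta_0\}).
\end{equation}

In the coordinate $\sigma$ defined by $d\sigma=ds/r$ and vanishing at the waist, the metric is $r^2(d\sigma^2+g_{\Sp^{n-1}})$. The operator $r^2\J$ is symmetric for the measure $r^{n-2}d\sigma\,dv_{\Sp^{n-1}}$. We call a neck \emph{regular} if, for some $r_1\in[0.8r_0,r_0]$, the Dirichlet spectrum of $r^2\J$ on $\{r\leq r_1\}$ avoids $(-1,1)$. This can fail for nodoids, compare \cite{MP}.

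\begin{elem}\label{l:regular}
Every neck of sign $+$ is regular. There is a constant $\Lambda>1$ such that every interval $[\eps_0,\Lambda\eps_0]$, with $\eps_0$ of order $n^{-1/4}$, contains an interval $I=[\eps_*-n^{-3},\eps_*+n^{-3}]$ on which all necks of sign $-$ are regular.
\end{elem}

\dem From (\ref{ode}) one computes $r^2\J r^{-b}=P_b\,r^{-b}$, where
\[
P_b=-b(n-2-b)\sin^2\vartheta+(n-1)(n-b)t^2-b(n-2)rt+(n+b)r^2.
\]
For both signs, $P_{n-3}\leq-n/2$ on $\{r\geq2\eps\}$, where $t$ is exponentially small. For the sign $+$, this holds everywhere, because $0<t<1$, $nr\to\infty$ and $\sin^2\vartheta\geq1-r-t$. The positive supersolution $r^{3-n}$ then gives the first claim.

For the sign $-$, the eigenvalues are $\mu_k-j(j+n-2)$ with $j\geq0$, where $\mu_1>\mu_2>\dots$ are the eigenvalues on rotationally invariant functions. The second of these eigenfunctions is odd in $\sigma$. The function $f:=r^{-1}\sin\vartheta$ is positive for $\sigma>0$ and satisfies
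\[
r^2\J f=\big(-(n-3)\sin^2\vartheta-3(n-1)\cos^2\vartheta+3nr\cos\vartheta\big)f\leq-\tfrac n2f
\]
there. Hence $\mu_2\leq-n/2$.

Next, $P_{n-1}=n-1+nr^2+n(n-1)r|t|$, which gives $\mu_1\leq2n^2\eps$. Take as test function $\rho^{1-n}$, cut off between $\rho=2$ and $\rho=3$. By (\ref{sin}), a fixed proportion of its squared norm lies in $\{\rho\leq1+1/n\}$, where $r|t|\geq\eps/4$. So $\mu_1\geq c_1n^2\eps$ with an absolute constant $c_1$.

Let $\Lambda$ be larger than $10/c_1$, and take $r_1=0.9r_0$. Then $\mu_1$ varies by more than $n$ over $[2\eps_0,\Lambda\eps_0/2]$. Thus at some $\eps_*$ it is at distance at least $2$ from all numbers $j(j+n-2)$. Now keep $r_1/\eps$ fixed and vary $\eps$. We have
\[
\mu_1=\max_u\frac{\int\big(r^2|A|^2u^2-\rho^2\sin^2\vartheta\,u_\rho^2\big)\rho^{n-3}(\sin\vartheta)^{-1}d\rho}{\int u^2\rho^{n-3}(\sin\vartheta)^{-1}d\rho}.
\]
At fixed $\rho$, (\ref{ode}) and (\ref{sin}) give $|\partial_\eps\log\sin\vartheta|\leq Cn^{1/4}$, while $r^2|A|^2$ and its $\eps$-derivative are at most $Cn^2$. So $\mu_1$ is Lipschitz with constant $Cn^{9/4}$, and it moves by less than $1$ on $I$. \findemo

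\begin{elem}\label{l:dirichlet}
On a regular neck, if $|f|\leq W$, the solution of $\J u=f$ on $\{r\leq r_1\}$ with zero boundary values satisfies $u=O(W)$.
\end{elem}

\dem The spectral gap gives $\int u^2r^{n-2}\leq\int W^2r^{n-2}\leq C\eps^{n-2}{\rm Vol}(\Sp^{n-1})$. So the quadratic mean of $u$ on $\{|\sigma|\leq2\}$ is at most $C$. This region is conformal to the annulus $\{e^{-2}\leq|X|\leq e^2\}$ of $\R^n$. There, the function $(\rho/|X|)^{(n-2)/2}u$ satisfies an equation as in (E1), by conformal covariance. Hence $u=O(1)$ on $\{|\sigma|\leq1\}$, which contains $\{r\leq2\eps\}$. On the rest of the domain $r^2\J W\leq-\frac n2W$, and the maximum principle concludes. \findemo

\subsection{The configuration of spheres}

Fix a prime $d\in(n/2,n]$. Fix odd integers $h_+<h_-$ within $\sqrt d$ of $d/2$, with $h_--h_+\geq\sqrt d$. Then $\delta:=1-h_+/h_-$ lies between $1/\sqrt d$ and $5/\sqrt d$. Apply Lemma \ref{l:regular} with $\eps_0=100\sqrt\delta$ to get $I$ and $\eps_*$.

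For $\eps_-\in I$, Lemma \ref{l:length} provides $\eps_+$ and $R$, depending smoothly on $\eps_-$, such that
\[
\ell_\pm:=\ell_\pm(\eps_\pm)=2R\sqrt{h_\pm},\qquad\eps_+^2=\eps_-^2+(1+o(1))\delta,\qquad\frac{d\eps_+}{d\eps_-}=(1+o(1))\frac{\eps_-}{\eps_+}.
\]
Let $\tau_\pm$ be the corresponding fluxes and $\tau:=\tau_+$. The ratio $K:=\tau_+\ell_+/(|\tau_-|\ell_-)$ satisfies
\[
e^{cn}\leq K\leq2e^{n/10^4},\qquad-Cn^{5/4}\leq\frac{d\log K}{d\eps_-}\leq-1.
\]
Set $m_+:=d^4$ and $m_-:=\lfloor m_+K(\eps_*)\rfloor$, so that $m_+\leq m_-\leq e^{d/2000}$. On $I$ we have $\frac12\leq m_+K/m_-\leq2$. The quantity
\[
\mathcal B:=m_+\tau_+\ell_++m_-\tau_-\ell_-
\]
has opposite signs at the two ends of $I$, and $|\mathcal B|\geq\tau$ there. Note that $\tau\leq(Cn^{-1/4})^{n-1}$. \emph{Hence $O(\tau^k)$ tends to zero for every fixed $k>0$.}

We choose the edges at random, as for the expanders of \cite{AR}.

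\begin{elem}\label{l:sets}
There are families $S_\pm$ of subsets of $\Z/d\Z$ of size $h_\pm$, each made of $m_\pm$ full orbits under translation, with the following properties.
\begin{enumerate}
\item For distinct $s,s'\in S_+\cup S_-$, the angle $\theta\leq\pi/2$ between their indicator vectors has $\sin\theta\geq3/4$. The only exceptions are the translates of one pair $(s_+,s_-)\in S_+\times S_-$, for which $1/8\leq\sin\theta\leq1/7$.
\item Let $\widehat S_\pm(T)$ be the mean of $(-1)^{|s\cap T|}$ over $S_\pm$. Then $\widehat S_+(T)<1$ for $T\neq\emptyset$, and
\[
1-\widehat S_+(T)-\frac{h_+}{h_-}\big(1-\widehat S_-(T)\big)\geq\frac\delta2\qquad\text{for }|T|\geq2.
\]
\end{enumerate}
\end{elem}

\dem Choose $m_\pm$ uniformly random sets of size $h_\pm$ and take all their translates. The choices are independent, except that the first set $s_-$ of size $h_-$ is conditioned to meet the first set $s_+$ of size $h_+$ in $\lfloor0.99h_+\rfloor$ points. It is still uniformly distributed.

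Let $s$ be uniform among all subsets, and let $s'$ be an independent copy or a non-trivial translate of $s$. By the bounded differences inequality \cite{McD}, $|s\cap s'|>0.3d$ has probability at most $e^{-d/800}$. Conditioning on the sizes costs a factor at most $Cd$, and there are at most $4de^{d/1000}$ pairs up to translation. So, with probability tending to $1$, all these intersections have at most $0.3d$ points. Since $|s_-\setminus s_+|\leq0.006d$, the set $s_-$ then meets the non-trivial translates of $s_+$ in at most $0.31d$ points. Thus $\cos\theta\leq0.63$, except for the special pair, where $\cos\theta\to0.99$. This gives 1.

For $|T|=1,\,d-1,\,d$, translation invariance and parity give $\widehat S_\pm(T)=1-2h_\pm/d$, $\,2h_\pm/d-1$, $\,-1$ respectively. In the last two cases the expression in 2 equals $2\delta$. For $2\leq k:=|T|\leq d-2$, the expectation of $\widehat S_\pm(T)$ is the coefficient of $z^{h_\pm}$ in $(1-z)^k(1+z)^{d-k}$, divided by $\binom d{h_\pm}$. By Cauchy's formula, its modulus is at most
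\[
C\sqrt d\int_0^\pi|\sin t|^k|\cos t|^{d-k}dt\leq C/d,
\]
since the integral is convex and symmetric in $k$, hence largest for $k=2$. By Hoeffding's inequality, a deviation larger than $1/d$ has probability at most $2e^{-d^2/2}$. A union bound over $T$ gives $|\widehat S_\pm(T)|\leq C/d$ for all these $T$, and 2 follows. \findemo

Let $\mathcal P:=\{\pm R\}^d\subset\R^d\subset\R^{n+1}$ and $N:=2^d$. For $s\in S_\pm$, join $p\in\mathcal P$ to the point $p'$ obtained by changing the signs of the coordinates in $s$. By Lemma \ref{l:sets}.2, this graph is connected. Let $E_p$ be the set of directions $e=(p'-p)/\ell_\pm$ at $p$. We write $\tau_e,\ell_e,\eps_e$ for the parameters of the edge. There are $O(1)$ directions at each vertex, and the caps $\{\theta_e\leq\theta_0\}$ are disjoint.

The configuration is invariant under the group $\Gamma$ generated by the sign changes, the cyclic permutation of the first $d$ coordinates, and $-{\rm Id}$ on $(\R^d)^\perp$. The stabilizer of $p$ fixes only the line $\R p$. Since $\langle e,p\rangle=-\ell_e/2$, we get
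\begin{equation}\label{beta}
\frac{n+1}{\varpi}\sum_{e\in E_p}\tau_e\,e=\beta p,\qquad\beta:=-\frac{(n+1)d}{2\varpi|p|^2}\,\mathcal B.
\end{equation}

\subsection{The gluing construction}

Place on each edge the corresponding neck, with its waist centered at the midpoint. Let $\zeta$ be a cut-off function on the unit sphere centered at $p$, equal to $0$ on the caps $\{\theta_e\leq2\eps_e\}$ and to $1$ outside the caps $\{\theta_e\leq3\eps_e\}$. Join the central parts of the necks by the radial graphs of
\[
\sum_{e\in E_p}\chi_eu_e+\zeta\sum_{e\in E_p}\tau_eG^1_e.
\]
This defines a closed, connected, oriented and $\Gamma$-invariant immersed hypersurface $M_0$. Its second fundamental form and the first derivatives of it are bounded by $n^C$. We extend $\zeta$ by $0$ and $\chi_e$ by $1$ up to the waist, and $W$ by $\tau$ outside the necks. Then $\tau=O(W)$ and $W\leq1$. Where $\chi_e\neq1$ for all $e$ we have $W=O(\tau)$, and where $\zeta\neq1$ we have $1=O(W)$. H\"older estimates below are meant on the balls of (E2).

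\begin{prop}\label{p:glue}
For some $\eps_-\in I$, there is a $\Gamma$-invariant function $w=O(\tau W)$ in $C^{2,1/2}$ whose normal graph $M$ over $M_0$ has $H=1$. Moreover $\beta=O(\tau^2)$.
\end{prop}

\dem All functions are $\Gamma$-invariant. Let $k:=\zeta\langle p,\xi\rangle$ near each sphere. On the support of $\zeta$, the coefficients of $\J-\J_0$ are $O(W)$. Together with (\ref{ue}), (\ref{beta}) and the equation for $G_e$, this shows that the mean curvature $H_0$ of $M_0$ satisfies
\[
nH_0=n-\beta k+\mathcal E,\qquad\mathcal E=O(\tau W)\text{ in }C^{0,1/2}.
\]

We first solve $\J w=f+\lambda k$ for $w$ and $\lambda\in\R$, when $f=O(W)$ in $C^{0,1/2}$. On each neck, let $w_e=O(W)$ be the solution given by Lemma \ref{l:dirichlet} for the exact Delaunay operator, whose coefficients differ from those of $\J$ by $O(\tau)$. By (E2),
\[
f-\J\sum\chi_ew_e=f'+O(\tau W),
\]
where $f'=O(\tau)$ vanishes on the caps $\{\theta_e\leq\theta_0/2\}$. By symmetry, we can solve $\J_0v=f'+\lambda\langle p,\xi\rangle$ on each sphere, with $v$ and $\lambda$ of size $O(\tau)$. Then $\J(\zeta v)=f'+\lambda k+O(\tau W)$. So $\sum\chi_ew_e+\zeta v$ solves the problem up to a relative error $O(\tau)$. A Neumann series yields a linear solution operator $f\mapsto(w,\lambda)$, with $w=O(W)$ in $C^{2,1/2}$ and $\lambda=O(\tau)$.

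The graph of $w$ in the direction $-\nu$ has $nH=nH_0-\J w+Q(w)$. Here $Q$ vanishes to second order, with local bounds polynomial in $n$. Since $W\leq1$, the contraction principle solves $\J w=\mathcal E+Q(w)+\lambda k$ with $w=O(\tau W)$ and $\lambda=O(\tau^2)$. The solution depends continuously on $\eps_-\in I$, and its graph has $nH=n-(\beta+\lambda)k$. At the two ends of $I$, $\beta$ has opposite signs and $|\beta|\geq\tau$. Hence $\beta+\lambda$ vanishes somewhere in $I$. \findemo

The hypersurface $M$ is smooth by elliptic regularity. Cutting it along the waists gives pieces $M_p$, $p\in\mathcal P$. By (\ref{ue}) and (\ref{beta}), outside the caps $\{\theta_e\leq\theta_0/2\}$ of $M_p$ we have
\begin{equation}\label{yY}
y-p=Y+O(\tau^2)\text{ in }C^1,\qquad\text{where }Y:=\sum_{e\in E_p}\tau_eY_e.
\end{equation}
On the whole of $M_p$ we have $y-p=O(W)$, and the coefficients of $B-B_0$ are $O(W)$ on the support of $\zeta$. Finally,
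\begin{equation}\label{vol}
\int_{M_p}W=O(\tau),\qquad{\rm Vol}(M_p)=\varpi+O(\tau).
\end{equation}

\section{Equality case in the space forms}\label{s:equality}

We can now state the main result.

\begin{ethm}\label{t:main}
There is an integer $n_0$ such that the following holds for all $n\geq n_0$.
\begin{enumerate}
\item There is a closed, connected and oriented hypersurface $M^n$ immersed in $\R^{n+1}$, not totally umbilical, with $H=1$ and $\lambda_1(D_M^2)=\frac{n^2}{4}$.
\item For $\kappa=\pm1$ and every sufficiently large constant $H$, the simply connected space form of curvature $\kappa$ contains such a hypersurface with mean curvature $H$ and $\lambda_1(D_M^2)=\frac{n^2}{4}(H^2+\kappa)$.
\end{enumerate}
\end{ethm}

For a parallel or Killing spinor $\psi$, we have $\lambda_1(L_\psi)\leq\frac{n^2}4\sup_M(H^2+\kappa)$ by \cite[Rem.~3.4]{GHR}. Hence:

\begin{ecor}\label{c:main}
For $n\geq n_0$, equality in {\rm(\ref{baer})}, {\rm(\ref{ginoux})} or {\rm(\ref{ghr})} does not characterize the round spheres among the closed hypersurfaces immersed in $\R^{n+1}$ or $\mathbb H^{n+1}$.
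\end{ecor}

In the next two subsections, $M$ is any hypersurface given by Proposition \ref{p:glue}. We write $(\cdot\,,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm.

\subsection{The interaction between the spheres}

\begin{elem}\label{l:count}
The operator $D$ has at most $2N\dim V$ eigenvalues in $[-\frac{n+1}2,\frac{n+1}2]$, counted with multiplicity.
\end{elem}

\dem Choose functions with $\eta_0^2+\sum_p\eta_p^2=1$ and gradients bounded by $C$. We take $\eta_0$ supported in the necks, and $\eta_p$ supported in $M_p$ outside the caps $\{\theta_e\leq\theta_0/2\}$. Then
\[
\|D\varphi\|^2\geq\|D(\eta_0\varphi)\|^2+\sum_p\|D(\eta_p\varphi)\|^2-C\|\varphi\|^2.
\]
On these supports, $M$ is $O(\tau)$-close in $C^1$ to exact necks and to round spheres. On those models, the Schr\"odinger--Lichnerowicz formula gives $\|d\varphi\|\leq\|D\varphi\|+n^C\|\varphi\|$. By (\ref{D}), we may therefore compute on the models, up to an error $O(\tau)(\|D\varphi\|^2+\|\varphi\|^2)$.

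On a neck, (\ref{warp}) gives $D^2\geq(n-1)(n-3)/(4r_0^2)\geq n^2$. On a sphere, $D^2\geq(\frac n2+1)^2$ on a subspace of codimension $2\dim V$. So $\|D\varphi\|^2\geq((\frac n2+1)^2-C)\|\varphi\|^2$ on a subspace of codimension at most $2N\dim V$. The min-max principle concludes. \findemo

Let $\alpha:\mathcal P\to V$, and put $|\alpha|^2:=\sum_p|\alpha_p|^2$. For the edge from $p$ to $p'$ with direction $e$, define $c_e\in V$ by $(p'-p)\cdot c_e=\alpha_{p'}-\alpha_p$. This is symmetric in $p$ and $p'$. We set
\[
\Phi_\alpha:=\alpha_p+\sum_{e\in E_p}\chi_e\,(y-p)\cdot c_e\qquad\text{on }M_p.
\]
The expressions coming from the two ends of a neck agree, so $\Phi_\alpha$ is smooth. By (\ref{ker}),
\begin{equation}\label{BPhi}
B\Phi_\alpha=\sum_{e\in E_p}\nabla\chi_e\cdot\nu\cdot(y-p)\cdot c_e\qquad\text{on }M_p.
\end{equation}
Therefore $\|B\Phi_\alpha\|=O(\tau)|\alpha|$ and $\|\Phi_\alpha\|^2=(\varpi+O(\tau))|\alpha|^2$.

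\begin{elem}\label{l:stress}
There are $\Gamma$-invariant real weights $\omega_e=\tau_e/\ell_e+O(\tau^2)$ such that
\[
(B\Phi_\alpha,\Phi_\alpha)=\sum_{{\rm edges}}\omega_e\,|\alpha_{p'}-\alpha_p|^2.
\]
In particular, the characters of the group of sign changes diagonalize this form. If $\alpha$ is orthogonal to the affine functions on $\mathcal P$, then $(B\Phi_\alpha,\Phi_\alpha)\geq2\tau|\alpha|^2$.
\end{elem}

\dem Let $F_{p,e}:=\int_{M_p}\nabla\chi_e\cdot\nu\cdot(y-p)$, an element of the Clifford algebra. Consider a regular level set $\mathcal C$ of $\chi_e$, with conormal $\eta$. The bivector $\eta\wedge\nu$ is Hodge dual to the tangent multivector of $\mathcal C$. So the components of $\int_{\mathcal C}\eta\wedge\nu$ and of $\int_{\mathcal C}\eta\wedge\nu\wedge x$ are integrals of the exact forms $dx_J$ and $\frac12d|x|^2\wedge dx_{J'}$, and they vanish. By the coarea formula, $F_{p,e}$ is a vector, and it is unchanged if $y-p$ is replaced by $y$.

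Constant spinors lie in $\ker B$, so $\int_MB\varphi=0$ for every $\varphi$. Taking for $\varphi$ the spinor $y\cdot\psi$, cut off by $\chi$ at both ends of the neck, we get $F_{p',-e}=-F_{p,e}$. The same argument on the round sphere, applied to $\chi_eY$, together with (\ref{Y}) and (\ref{yY}), gives $F_{p,e}=-\tau_ee+O(\tau^2)$.

Since $\nabla\chi_e\cdot\nu$ is skew, (\ref{BPhi}) shows that the edge contributes
\[
\Re\langle F_{p,e}\cdot c_e,\alpha_p-\alpha_{p'}\rangle=-\ell_e^{-1}\langle F_{p,e},e\rangle\,|\alpha_{p'}-\alpha_p|^2.
\]
This proves the formula. The characters are the monomials $\prod_{a\in T}p_a/R$, and the affine ones are those with $|T|\leq1$. Since $\mathcal B=O(\tau^2)$, the eigenvalue on the character $T$ is
\[
\frac{dm_+\tau}{\ell_+}\Big(1-\widehat S_+(T)-\frac{h_+}{h_-}\big(1-\widehat S_-(T)\big)\Big)+O(\tau^2).
\]
Lemma \ref{l:sets}.2 concludes. \findemo

\subsection{The second order term}

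We now treat the linear modes $\alpha_p=L(p)$, where $L:\R^d\to V$ is $\R$-linear. Let $(\gamma_a)$ be the canonical basis of $\R^d$, and set $L_a:=L(\gamma_a)$ and $Z_a:=\gamma_a\cdot L_a$. Then $|\alpha|^2=NR^2\sum_a|Z_a|^2$.

\begin{elem}\label{l:second}
For such $\alpha$, there is a spinor field $\phi_\alpha$, linear in $\alpha$, with $\|\phi_\alpha\|=O(\tau)|\alpha|$, such that $\Psi_\alpha:=\Phi_\alpha+\phi_\alpha$ satisfies $\|B\Psi_\alpha\|^2=O(\tau^3)|\alpha|^2$. If moreover $\sum_aZ_a=0$, then
\[
(B\Psi_\alpha,\Psi_\alpha)\geq\tau^2|\alpha|^2.
\]
\end{elem}

\dem Normalize $\sum_a|Z_a|^2=1$. Here $c_e=-e\cdot L(e)$, so (\ref{beta}) gives
\begin{equation}\label{bal}
\sum_{e\in E_p}\tau_e\,e=O(\tau^2),\qquad\sum_{e\in E_p}\tau_e\,e\cdot c_e=L\Big(\sum_{e\in E_p}\tau_ee\Big)=O(\tau^2).
\end{equation}
On the round sphere centered at $p$, define
\[
\phi_p:=\sum_{e\in E_p}(\tau_eY_e-\chi_eY)\cdot c_e,\qquad\mathcal R_e:=\sum_{e'\neq e}\tau_{e'}Y_{e'}\cdot(c_{e'}-c_e).
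\]
On the support of $\chi_e$ we have $\phi_p=\mathcal R_e+(1-\chi_e)Y\cdot c_e$. So $\phi_p$ is smooth, and $\phi_p=O(\tau)$ in $C^1$. Put $q_e:=\nabla\chi_e\cdot\nu\cdot Y\cdot c_e$. By (\ref{Y}) and (\ref{bal}),
\begin{equation}\label{dist}
B_0(\chi_eY\cdot c_e)=q_e+\tau_eL(e)\,\delta_e+O(\tau^2),\qquad B_0\phi_p=-\sum_eq_e+O(\tau^2),
\end{equation}
and $B_0\mathcal R_e=O(\tau^2)$ on the support of $\chi_e$.

Set $\phi_\alpha:=\zeta\phi_p$ on $M_p$. Then (\ref{yY}), (\ref{BPhi}) and (\ref{dist}) give $B\Psi_\alpha=O(\tau W)$. By (\ref{vol}), we get $\|B\Psi_\alpha\|^2=O(\tau^3)N$ and $(B\Psi_\alpha,\phi_\alpha)=O(\tau^3)N$. Hence
\[
(B\Psi_\alpha,\Psi_\alpha)=(B\Phi_\alpha,\Phi_\alpha)+\sum_p\sum_{e\in E_p}\Re\int_{\Sp^n}\langle q_e,\phi_p\rangle+O(\tau^3)N.
\]
Since $\nabla\chi_e\cdot\nu$ is skew, $\phi_p$ can be replaced by $\mathcal R_e$ in the integral. Pair the first identity in (\ref{dist}) with $\mathcal R_e$ and integrate by parts. As $Y=O(\tau)$ in $L^1$, this gives
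\[
\int_{\Sp^n}\langle q_e,\mathcal R_e\rangle=-\tau_e\langle L(e),\mathcal R_e(e)\rangle+O(\tau^3).
\]
With $a$ and $g$ evaluated at the angle between $e$ and $e'$, (\ref{g}) yields
\[
\mathcal R_e(e)=\sum_{e'\neq e}\tau_{e'}\big(aL(e')+a\,e'\cdot e\cdot L(e)+g\,e\cdot e'\cdot L(e')+gL(e)\big).
\]

Call \emph{scalar} a form $\sum Q_{ab}\Re\langle L_a,L_b\rangle$, where $Q$ is a real symmetric matrix independent of $L$. The form $(B\Phi_\alpha,\Phi_\alpha)$ is scalar by Lemma \ref{l:stress}. In $\Re\langle L(e),\mathcal R_e(e)\rangle$, all terms are scalar except the terms $\tau_{e'}g\Re\langle L(e),(e\wedge e')\cdot L(e')\rangle$. Summing over $p$ amounts to averaging over the sign changes. This replaces $\Re\langle L(e),(e\wedge e')\cdot L(e')\rangle$ by
\[
\sum_{a<b}(e\wedge e')_{ab}^2\Re\langle L_a,\gamma_a\cdot\gamma_b\cdot L_b\rangle=-\sum_{a<b}(e\wedge e')_{ab}^2\Re\langle Z_a,Z_b\rangle.
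\]
Up to a scalar form, the right-hand side is $\frac12\sum_{a<b}(e\wedge e')_{ab}^2|Z_a-Z_b|^2$. The matrix of the total scalar form is $\Gamma$-invariant, so it is a multiple of the identity. Thus there is a real number $\mathcal S$, independent of $L$, such that
\begin{equation}\label{second}
\frac1N(B\Psi_\alpha,\Psi_\alpha)=\mathcal S-\frac12\sum_{e\neq e'}\tau_e\tau_{e'}\,g\sum_{a<b}(e\wedge e')_{ab}^2|Z_a-Z_b|^2+O(\tau^3),
\end{equation}
where $e,e'$ run over $E_{(R,\dots,R)}$.

To find $\mathcal S$, take $L(p)=p\cdot\psi$. Then all $Z_a$ are equal and $c_e=\psi$. By (\ref{yY}), $\Psi_\alpha=y\cdot\psi+O(\tau^2)$ in $C^1$. Since $B(y\cdot\psi)=0$, we obtain $\mathcal S=O(\tau^3)$.

Assume now that $\sum_aZ_a=0$. The exceptional pairs of Lemma \ref{l:sets}.1 have $\tau_e\tau_{e'}\leq-e^{-n/2000}\tau^2$ and, by (\ref{g}), $g\geq7^n/2$. For the pair $(s_+,s_-)$, some coefficient $(e\wedge e')_{ab}^2$ equals $1/(h_+h_-)$. As $d$ is prime, the Poincar\'e inequality on a cycle gives $\sum_{k}|Z_{a+k}-Z_{b+k}|^2\geq d^{-2}$. So the exceptional pairs contribute at least $6^n\tau^2$ to (\ref{second}). All other pairs have $g\leq(4/3)^n$, and $\sum_e|\tau_e|\leq4d^5\tau$. They contribute at most $2^n\tau^2$ in absolute value. Since $|\alpha|^2\leq N$, the lemma follows. \findemo

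\subsection{Proof of Theorem \ref{t:main}}

\noindent{\it The Euclidean case.} Decompose $\alpha=\alpha^0+\alpha'+\alpha''$ into its constant part, its linear part and the remainder, and put $\Psi_\alpha:=\Phi_\alpha+\phi_{\alpha'}$. Let $\Pi$ be the spectral projection of $B$ for the interval $(-\frac12,\frac12)$. We have
\[
\|(1-\Pi)\Psi_\alpha\|\leq2\|B\Psi_\alpha\|=O(\tau)|\alpha|,
\]
so $\alpha\mapsto\Pi\Psi_\alpha$ is injective. The spectrum of $D$ is symmetric. By Lemma \ref{l:count}, this map is therefore an isomorphism onto the range of $\Pi$, and $D$ has no eigenvalue in $[0,\frac{n-1}2]$.

It remains to study the Hermitian form $\mathfrak b(\alpha,\tilde\alpha):=(B\Pi\Psi_\alpha,\Pi\Psi_{\tilde\alpha})$. It differs from $(B\Psi_\alpha,\Psi_{\tilde\alpha})$ by at most $2\|B\Psi_\alpha\|\,\|B\Psi_{\tilde\alpha}\|$. Assume that $\alpha^0=0$ and $\sum_aZ_a=0$. These conditions define a subspace of codimension $2\dim V$. Lemmas \ref{l:stress} and \ref{l:second} give
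\[
\mathfrak b(\alpha'',\alpha'')\geq\tau|\alpha''|^2,\qquad\mathfrak b(\alpha',\alpha')\geq\tfrac12\tau^2|\alpha'|^2.
\]
Moreover $(B\Phi_{\alpha'},\Phi_{\alpha''})=0$ and $(\phi_{\alpha'},B\Phi_{\alpha''})=O(\tau^2)|\alpha'||\alpha''|$, so that
\[
\mathfrak b(\alpha',\alpha'')=O(\tau^2)|\alpha'||\alpha''|.
\]
The square of this coefficient is $O(\tau^4)$, which is negligible compared with $\tau^3$. So $\mathfrak b$ is positive definite on our subspace.

On the other hand, $y$ is not constant, so (\ref{ker}) gives $\dim\ker B\geq2\dim V$. It follows that $\mathfrak b$ is positive semi-definite, with kernel of dimension exactly $2\dim V$. Hence $\lambda_1(D^2)=n^2/4$, with eigenspace
\begin{equation}\label{eig}
V\oplus x\cdot V\oplus\nu\cdot V\oplus\nu\cdot x\cdot V.
\end{equation}
Since $y$ is not constant, $M$ is not totally umbilical. This proves 1.

\medskip

\noindent{\it The curved case.} Now fix $n$. For small $k\neq0$, the metric $g_k:=(1+k|x|^2/4)^{-2}g_{\rm eucl}$ is $\Gamma$-invariant and has curvature $k$ on a large ball. Computing mean curvatures with $g_k$ perturbs the fixed point problem of Proposition \ref{p:glue} by a term which tends to $0$ with $k$. The fixed point depends continuously on $(\eps_-,k)$, and $\beta+\lambda$ still changes sign on $I$. We obtain hypersurfaces $M_k$ with $H=1$ for $g_k$. Along any sequence $k\to0$, a subsequence converges in $C^2$ to a hypersurface $M$ as in Proposition \ref{p:glue}.

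The Killing spinors of $g_k$ are $(1+k|x|^2/4)^{-1/2}(\psi\pm\frac12\sqrt k\,x\cdot\psi)$, where $\sqrt k$ is imaginary for $k<0$. By (\ref{D}), their restrictions to $M_k$, and the products of these with $\nu$, are eigenspinors of $D^2$ for the eigenvalue $\frac{n^2}4(1+k)$. Their span converges to (\ref{eig}), so it has dimension $4\dim V$ for small $k$.

Dirac eigenvalues depend continuously on the metric in the $C^1$ topology. Since (\ref{eig}) is the whole first eigenspace on $M$, these are the first $4\dim V$ eigenvalues on $M_k$. Thus, for all small $k$, the hypersurface $M_k$ is not totally umbilical and $\lambda_1(D^2)=\frac{n^2}4(1+k)$. Rescaling to curvature $\pm1$ gives 2, with $H=|k|^{-1/2}$. \findemo

\subsection{The case of pseudo-hyperbolic spaces}\label{s:cusp}

According to \cite[Thm.~4.1]{GHR}, if the ambient manifold has imaginary Killing spinors for both constants $\pm i/2$, then equality in (\ref{ginoux}) forces $M$ to be totally umbilical. This general statement can be refuted by hand.

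\begin{prop}\label{p:cusp}
Let $n\geq2$ and $H>1$. Let $F^{n-1}$ be a closed connected spin manifold with a non-zero parallel spinor, for instance a flat torus. After rescaling $F$, there is $b>0$ such that
\[
\widetilde M:=\big(\R\times\R/b\Z\times F,\ dt^2+e^{2t}(du^2+g_F)\big)
\]
has Killing spinors for both constants $\pm i/2$, and contains a closed immersed hypersurface without umbilical points, with constant mean curvature $H$ and $\lambda_1(D_M^2)=\frac{n^2}4(H^2-1)$.
\end{prop}

\dem Give $\R/b\Z$ the periodic spin structure. Let $\varphi$ be parallel along the slices, independent of $t$, with $i\partial_t\cdot\varphi=\pm\varphi$. Then $e^{t/2}\varphi$ is a $(\pm i/2)$-Killing spinor, as in \cite[Prop.~4.6]{GHR}. Both signs occur, since multiplication by $e^{-t}\partial_u$ exchanges them.

Consider the curve given by
\[
\vartheta'=n(H+\cos\vartheta),\qquad t=-\tfrac1n\log(H+\cos\vartheta),\qquad u'=e^{-t}\cos\vartheta,
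\]
so that $t'=\sin\vartheta$. Its product with $F$ has principal curvatures $\vartheta'-\cos\vartheta$ and $-\cos\vartheta$, the latter with multiplicity $n-1$. It therefore has mean curvature $H$ and no umbilical point. The angle $\vartheta$ increases by $2\pi$ over the length $l=2\pi/(n\sqrt{H^2-1})$. Meanwhile $u$ changes by
\[
-b:=\frac1n\int_0^{2\pi}(H+\cos\vartheta)^{\frac1n-1}\cos\vartheta\,d\vartheta<0.
\]
We get a closed hypersurface $M=\R/l\Z\times F$, with metric $ds^2+e^{2t}g_F$.

The tangent makes one full turn, so the induced spin structure is antiperiodic along the circle. In (\ref{warp}), the modes with $\mu=0$ thus have lowest eigenvalue $\pi^2/l^2=\frac{n^2}4(H^2-1)$. The other modes are bounded below by $\min(\mu^2e^{-2t}-|\mu|e^{-t})$, which is larger once $F$ is small enough. \findemo

\begin{erems}\label{r:gap}{\rm
\begin{enumerate}
\item The argument of \cite[Sec.~4.3]{GHR}, adapted from \cite{HM}, deforms $M$ and considers the first non-negative eigenvalue of a conformally modified Dirac operator. This eigenvalue is at most $n/2$, so it is maximal in the equality case. It is inferred that every analytic branch of eigenvalues through $n/2$ has zero derivative. However, the first eigenvalue is only the minimum of these branches, and one of them is constant because of the parallel or Killing spinors. The minimum then has a maximum whatever the slopes of the other branches. By the variation formula of \cite[Sec.~4.2]{GHR}, another branch has non-zero slope on the hypersurface of Proposition \ref{p:cusp}.
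\item We have not computed $n_0$, and our proof would give a very large value. We do not know whether the round spheres are the only equality cases in $\R^{n+1}$ and $\mathbb H^{n+1}$ for small $n$. In view of the first remark, this should be considered open, even for $n=2$.
\end{enumerate}}
\end{erems}

\end{document}
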